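# Recovering the Dynamics of a Driven Lattice Gas from a Single Steady State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Kwak, Landau and Schmittmann showed that Metropolis and Glauber rates lead to different steady states of the driven Ising lattice gas. We prove a stronger statement. For any nonzero coupling and field, at any density, a single nontrivial translation-invariant steady state determines which of the two rules produced it, together with the reduced coupling and field. No effective temperature therefore turns one steady state into the other. At infinite drive and attractive coupling, the steady state determines the temperature even if the rate function is unknown. Both results follow from a theorem on two-dimensional exclusion dynamics: the probabilities of sparse arrays of particle pairs reproduce the invariant measure of the two-particle system. The theorem holds on large tori and on the infinite lattice, without a small parameter or any assumption of Gibbsianness or decay of correlations.

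## I. Introduction

A Monte Carlo study of a lattice gas starts from a choice of rates. Under detailed balance, this choice has no effect on stationary averages. Under a drive it can matter, although it need not: very different Markov chains may share a stationary distribution [1]. Whether two given local dynamics do so is hard to decide, since usually neither steady state is known.

For the driven Ising lattice gas of Katz, Lebowitz and Spohn [2], Kwak, Landau and Schmittmann [3] examined this question numerically, at half filling and infinite drive. Glauber and heat bath rates gave the same data. Metropolis rates gave weaker correlations, which they interpreted through a higher effective temperature. They also compared energy histograms at different temperatures.

Analytic results cover special limits. Krug et al. [4] found the rate dependence of the critical temperature when jumps along the field are infinitely fast. Tasaki [5] showed that the steady state of two particles depends on the rates, and expected its long-range features to carry over to many particles. Lefevere and Tasaki [6] obtained rate dependence at lowest order in a high-temperature expansion. Recently, Kanazawa, Kawaguchi and Adachi [7] used simulations and approximate hydrodynamics to show that the rates can change the phase behavior. Asselah's rigorous theorem on stationary measures [8] assumes that one of them is Gibbsian. Methods for inferring rates from stationary samples also exist [9]. We know of no earlier proof that Metropolis and Glauber steady states differ at fixed density in the thermodynamic limit.

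Here we show that the two-particle problem is encoded exactly in every steady state, however dense or strongly correlated. This reduces the comparison of two dynamics to a question about a random walk, which we settle for the three rules of Ref. [3] at all couplings and fields. At infinite drive we also treat arbitrary rate functions.

Section II defines the models and observables. Section III proves the general theorem and applies it, first to the three rules and then to temperature and energy reweighting. Section IV summarizes and states what remains open.

## II. Background

### A. The models

Particles occupy $\mathbb Z^2$ or an $M\times L$ torus, with at most one per site. The drive points upward, along $e_2$. The set $\mathcal D$ of jump directions is either $\{\pm e_1,\pm e_2\}$ or $\{\pm e_1,e_2\}$.

Each $(x,e)$ with $e\in\mathcal D$ carries a Poisson clock of rate one. When it rings, an attempt is accepted with probability $c(x,e,\sigma)$. An accepted attempt moves a particle from $x$ to $x+e$ if $x$ is occupied and $x+e$ is empty. We assume that $c$ is translation invariant, depends only on sites within sup-distance $R\ge1$ of $x$, and lies in $[\kappa,1-\kappa]$ for some $\kappa>0$. Any positive, translation-invariant rates of finite range take this form after a change of time unit. A lone particle jumps with rates $c_e$. We assume $c_{e_1}=c_{-e_1}$, so that its drift is $Ve_2=\sum_e c_e\,e$.

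On a torus with a fixed particle number the chain is irreducible, because an upward jump can be undone by further jumps around its column. Its stationary law $\pi$ is therefore positive and translation invariant. On $\mathbb Z^2$, a *steady state* will mean a translation-invariant stationary probability measure that is not a mixture of the empty and the full configuration.

A bond is *broken* if it joins a particle to a hole. The *distance* $d$ between two configurations is the number of sites where they differ. We use three elementary facts.

**(F1)** The total jump rate is at most the number of broken bonds. A jump changes that number by at most 6.

**(F2)** Applying the same accepted attempt to two configurations does not increase their distance. This is the basic coupling [10].

**(F3)** In a rectangle, let $\sigma(j)$ count the particles of $\sigma$ in the top $j$ rows. If $\sigma$ and $\sigma'$ have equally many particles and $\sigma(j)\le\sigma'(j)$ for all $j$, then sideways and upward jumps lead from $\sigma$ to $\sigma'$.

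To prove (F3), note that sideways jumps rearrange each row freely. Take a maximal interval $[j_1,j_2]$ on which the inequality is strict. Row $j_1$ of $\sigma$ is not full, and row $j_2+1$ is not empty. So for some $j\in[j_1,j_2]$ a particle can be moved from row $j+1$ to row $j$. This raises $\sigma(j)$ by one, and we repeat.

### B. Rate functions

For the Ising lattice gas with coupling $J$, field $\mathcal E$ and inverse temperature $\beta$, put
$$K=4\beta J,\qquad F=\beta\mathcal E\in[0,\infty].$$
A jump in direction $e$ that lowers the number of adjacent particle pairs by $n$ has rate $w(nK-F\,e\cdot e_2)$, where $w>0$ and $w(u)=e^{-u}w(-u)$. At $F=\infty$, upward jumps have rate 1, downward jumps are forbidden, and sideways jumps have rate $w(nK)$.

The Metropolis and Glauber rules are
$$w_M(u)=\min(1,e^{-u}),\qquad w_G(u)=\frac1{1+e^u}.$$
A heat bath update exchanges a particle and a hole with probability $w_G$. It defines the same Markov chain as the Glauber rule and needs no separate treatment.

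### C. Pair weights

Let $\mathcal P$ be the set of two-particle configurations on $\mathbb Z^2$, called *pairs*. Write $Q$ for the rate matrix on $\mathcal P$ and $p_t$ for its transition probabilities.

The displacement $r$ between the two particles is an irreducible Markov chain. Outside a finite set it is a symmetric nearest-neighbor walk, so it is recurrent and has a unique invariant measure up to a factor. Equivalently, $WQ=0$ has a unique positive translation-invariant solution, up to a factor. We call $W$ the *pair weight*, and regard it as a function of either the pair or $r$. It is the infinite-lattice version of the object studied in Ref. [5].

### D. Sparse arrays

A *cell* is a square of radius $3D$, with side $d_0=6D+1$. An *array* consists of a background of completely filled columns, together with $N$ disjoint cells that avoid the background. For a pair $A$, the configuration $\sigma_A$ consists of the background and one copy $A+z_i$ for each cell center $z_i$. All other sites are empty. On a torus we take the filled columns to be adjacent.

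For a steady state $\mu$ on $\mathbb Z^2$ we use a periodic array of nearly the right density. The spatial density exists almost surely, and we choose $\rho\in(0,1)$ in the support of its law. For $d_0^2>2/\rho$, alternate vertical bands tiled by cells, $m$ cells wide, with bands of
$$\left\lfloor \frac{m(\rho d_0-2/d_0)}{1-\rho}\right\rfloor$$
filled columns. As $m\to\infty$, the density $\rho_m$ of $\sigma_A$ tends to $\rho$, and the number $\nu_m$ of cells per site has a positive limit. The background has $2d_0/m$ broken bonds per cell.

Let $\Lambda_n$ be an $n\times n$ box made of whole periods, containing $N=\nu_m n^2$ cells. On the torus or in $\Lambda_n$, put
$$\mathcal B_A(u)=\{\sigma: d(\sigma,\sigma_A)\le uN\}.$$
For a tolerance $\varepsilon>0$, define
$$\phi_A(u)=\limsup_{n\to\infty}\frac1N\ln\mu(\mathcal B_A(u)),\qquad \Phi(A)=\lim_{u\downarrow\varepsilon}\phi_A(u).\tag{1}$$
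These quantities are defined from $\mu$ without reference to the dynamics.

## III. Results

### A. Pair weights at finite density

**Theorem 1.** *Fix a dynamics as in Sec. II A, pairs $A,B$, and $\delta>0$. There are $D_0$ and $\varepsilon_0>0$ such that the following hold for all $D\ge D_0$ and $0<\varepsilon<\varepsilon_0$.*

*(a) On a torus of height $L$, for every array with $N\ge2L/\varepsilon$,*
$$\left|\frac1N\ln\frac{\pi(\sigma_A)}{\pi(\sigma_B)}-\ln\frac{W(A)}{W(B)}\right|\le\delta.$$

*(b) For every steady state $\mu$, with $\rho$ as in Sec. II D and $d_0^2>2/\rho$, and for all sufficiently large $m$, the numbers $\Phi(A)$ and $\Phi(B)$ are finite and*
$$\left|\Phi(A)-\Phi(B)-\ln\frac{W(A)}{W(B)}\right|\le\delta.$$

The idea is to turn histories ending near $\sigma_A$ into histories ending near a translate of $\sigma_B$. Since nothing is known about the stationary law, the comparison must hold for every initial configuration. We establish it first for one pair, then for many, and finally control the boundary of $\Lambda_n$.

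#### 1. One pair

**Lemma 1.** *If $\theta>W(A)/W(B)$, there are $s,t>0$ and a vertical translate $B^*$ of $B$, reachable from $A$, such that*
$$p_t(C,A)\le\theta\,p_{t+s}(C,B^*)\qquad\text{for all }C\in\mathcal P.\tag{2}$$

The second half of the proof adapts the classical argument that minimal positive solutions of translation-invariant equations are exponentials [11].

*Proof.* Call $g>0$ an *exponential solution* if
$$gQ=\omega g,\qquad g(C+z)=e^{k\cdot z}g(C)$$
for some $\omega\in\mathbb R$ and $k\in\mathbb R^2$. Fix $\theta'$ with $W(A)/W(B)<\theta'<\theta$, and put $B^*=B+\lfloor sV\rfloor e_2$. We first show that, for all large $s$, every exponential solution satisfies
$$g(A)\le\theta' e^{\omega s}g(B^*).\tag{3}$$

Write $g(\{x,x'\})=e^{k\cdot(x+x')/2}\psi(x-x')$. For large $r$, the eigenvalue equation reads
$$\omega+2\sum_e c_e=\sum_e c_e\,e^{-k\cdot e/2}\,\frac{\psi(r+e)+\psi(r-e)}{\psi(r)}.$$
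Average over growing squares far from the origin. Each internal edge contributes a ratio and its reciprocal, whose sum is at least 2, and the remaining boundary terms are positive. Hence
$$\Theta:=\omega+k_2V\ \ge\ 2\sum_e c_e\left(e^{-k\cdot e/2}-1+\frac{k\cdot e}2\right)\ \ge\ 0.$$
The function $e^{-u}-1+u$ vanishes only at zero and is at least $|u|-1$. Since $e_1,e_2\in\mathcal D$, we get $|k|+|\omega|\le \mathrm{const}\,(1+\Theta)$. Moreover, $\Theta\to0$ forces $k,\omega\to0$.

Every allowed jump $C'\to C$ gives $\kappa g(C')\le(\omega+8)g(C)$. Any pair can reach a translate of any other, so
$$g(C')/g(C)\le e^{a(C,C')(1+\Theta)},\tag{4}$$
with $a(C,C')$ independent of $g$.

Suppose (3) fails for solutions $g_j$ and times $s_j\to\infty$. Then
$$\theta'<e^{-\Theta_js_j+|k_j|}\,\frac{g_j(A)}{g_j(B)}\le e^{-\Theta_js_j+\mathrm{const}\,(1+\Theta_j)},$$
so $\Theta_j\to0$. By (4), a subsequence of $g_j/g_j(B)$ converges to a positive translation-invariant solution of $gQ=0$. This must be $W/W(B)$. Thus $\theta'\le W(A)/W(B)$, a contradiction.

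Now let $\mathcal P^*$ be the set of pairs from which $B^*$ is reachable. Fix $s$ so large that (3) holds and $A,A+e_2\in\mathcal P^*$. This is possible because either all jumps are allowed or $V>0$.

The set $\mathcal P^*$ contains all predecessors of its elements, so the equation
$$-\partial_u f=fQ\qquad\text{on }(0,\infty)\times\mathcal P^*\tag{5}$$
is closed. Iterating its integral form shows that every nonnegative solution satisfies
$$f(u,C)\ge\sum_{C'}f(u+h,C')\,p_h(C',C).\tag{6}$$
Consequently $\sum_C f(u,C)p_u(C,B^*)$ is nonincreasing in $u$. Let $\|f\|$ be its limit as $u\downarrow0$. This functional is additive and lower semicontinuous.

The nonnegative solutions with $\|f\|\le1$ form a convex set $\mathcal K$. They obey $f(u,C)\le1/p_u(C,B^*)$, and (5) then bounds their derivatives. So $\mathcal K$ is compact under locally uniform convergence.

Suppose (2) fails for times $t_j\to\infty$ and pairs $C_j$. The functions
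$$f_j(u,C)=\frac{p_{t_j+s-u}(C_j,C)}{p_{t_j+s}(C_j,B^*)}$$
solve (5) for $u<t_j+s$ and satisfy $\sum_C f_j(u,C)p_u(C,B^*)=1$. A subsequence converges to an element of $\mathcal K$ with $f(s,A)\ge\theta$. By the Krein–Milman theorem, some extreme point $f$ of $\mathcal K$ also has $f(s,A)\ge\theta$. Since $\|\cdot\|$ is additive, any nonnegative solution bounded by a multiple of this $f$ is proportional to it.

Apply this to $f(u+h,C-z)$, where $h>0$ and $z\in\mathcal D\cup\{0\}$. The required bound follows from (6), because $p_h(C-z,C)$ is bounded below uniformly in $C$. The case $z=0$ gives $f(u,C)=e^{-\omega u}g(C)$. The other cases give $g(C-e)=\chi_e g(C)$.

Since $g(A)>0$ and $A+e_1,A+e_2\in\mathcal P^*$, both $\chi_{e_1}$ and $\chi_{e_2}$ are positive. Every pair has a downward translate in $\mathcal P^*$, so this translation law extends $g$ to a solution of $gQ=\omega g$ on all of $\mathcal P$. The extension is positive, because a zero would propagate to all predecessors and translates. It is therefore an exponential solution.

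Finally, $g(B^*)\le\|f\|\le1$. So (3) gives $f(s,A)\le\theta'<\theta$, a contradiction. ∎

#### 2. Many pairs

The *closed dynamics* in $\Lambda_n$ uses only those clocks $(x,e)$ for which all sites within distance $R$ of $x$ lie in $\Lambda_n$. The next lemma holds for both the torus and the closed dynamics.

**Lemma 2.** *If $\theta>W(A)/W(B)$, there are times $s,t,t'$, a vertical translate $B^*$ of $B$, and constants $D_0,\varepsilon_0>0$ with the following property. Let $D\ge D_0$ and $0\le u\le\varepsilon_0$, and let the background have at most $\varepsilon_0N$ broken bonds. Then, for every initial configuration $\sigma$,*
$$P_\sigma(\sigma_t\in\mathcal B_A(u))\le\theta^N P_\sigma(\sigma_{t+s}\in\mathcal B_{B^*}(u))+e^{-N}P_\sigma(\sigma_{t'}\in\mathcal B_A(u)).\tag{7}$$

*Proof.* Choose $W(A)/W(B)<\theta_1<\theta_2<\theta$, and take $s,t,B^*$ from Lemma 1 for $\theta_1$. Put $\Gamma=8e^{24t}$. We split the paths ending in $\mathcal B_A(u)$ according to their number of jumps.

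*Paths with more than $\Gamma N$ jumps.* We compare these with slowed copies of themselves. A path with jump times $\tau_i$ has density equal to the product of its jump rates times $\exp(-\int_0^t q(\tau)\,d\tau)$, where $q$ is the total jump rate. For $\varepsilon_0\le1$, the final configuration has at most $13N$ broken bonds. By (F1),
$$q(\tau)\le13N+6\,\#\{i:\tau_i>\tau\}.$$
Stretch time by the factor $\varphi(\tau)=1+e^{24(\tau-t)}$, and put $t'=\int_0^t\varphi$. This map on paths is injective and multiplies the path measure by
$$\exp\left(\sum_i\ln\varphi(\tau_i)-\int_0^t(\varphi-1)\,q\,d\tau\right).$$
We have $\ln\varphi\ge(\varphi-1)/2$ and $\int_0^\tau(\varphi-1)\le(\varphi(\tau)-1)/24$. The exponent is therefore at least
$$\frac14\sum_i(\varphi(\tau_i)-1)-N\ \ge\ \frac{\Gamma e^{-24t}}4N-N=N.$$
So these paths contribute at most the last term of (7).

*Paths with at most $\Gamma N$ jumps.* Let $\alpha\in(0,1/2)$, to be fixed below. Set $\varepsilon_0=\alpha/2$ and $\ell=\lceil2\Gamma/\alpha\rceil$. All but at most $\alpha N$ cells have the correct final content and contain the starting points of fewer than $\ell$ jumps.

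If $D$ is large compared with $\ell$, such a cell is *quiet*, in the following sense. Throughout $[0,t]$, its central square of radius $2D$ holds exactly two particles, and they stay within radius $D$. They end at $A$, and start at a pair $C_i$ from which $A$ is reachable in fewer than $\ell$ jumps. Positions here are measured from the cell center.

Fix a set $S$ of at least $(1-\alpha)N$ cells that can be quiet starting from $\sigma$. For $D\ge R$, quiet pairs do not interact with other particles. Hence
$$P_\sigma\big(\sigma_t\in\mathcal B_A(u),\text{ all cells of }S\text{ quiet}\big)=H_S\prod_{i\in S}p^D_t(C_i,A).\tag{8}$$
Here $p^D$ is the pair kernel killed on leaving radius $D$. The factor $H_S$ refers to the system with the pairs of $S$ removed. It is the probability that this system avoids their squares of radius $2D$ and ends within distance $uN$ of the corresponding remainder of $\sigma_A$.

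Only finitely many $C_i$ are possible, and $p^D\uparrow p$ as $D\to\infty$. For large $D$, Lemma 1 thus gives
$$p_t^D(C_i,A)\le\theta_2\,p^D_{t+s}(C_i,B^*).\tag{9}$$

Fix a sequence of $k_0$ attempts that carries $A$ to $B^*$, and take $D$ large enough to contain it. During $[t,t+s]$, let the remaining system make exactly the jumps produced by this sequence in each cell outside $S$, and no others. By (F2), it ends within $uN$ of the remainder of $\sigma_{B^*}$.

This continuation uses at most $k_0$ jumps in each of at most $\alpha N$ cells. By (F1), the total rate along it is at most $(13+6k_0)\alpha N$. Its probability is therefore at least $e^{-a\alpha N}$, where $a$ depends only on $k_0,s,\kappa$. Factorizing as in (8), now over $[0,t+s]$, gives
$$P_\sigma(\sigma_{t+s}\in\mathcal B_{B^*}(u))\ge H_S\,e^{-a\alpha N}\prod_{i\in S}p^D_{t+s}(C_i,B^*).\tag{10}$$

There are at most $e^{Nh(\alpha)}$ sets $S$, where $h$ is the binary entropy. By (8)–(10), the paths under consideration contribute at most
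$$\left(\theta_2\,e^{h(\alpha)+a\alpha+\alpha|\ln\theta_2|}\right)^N P_\sigma(\sigma_{t+s}\in\mathcal B_{B^*}(u)).$$
Choose $\alpha$ so that the bracket is at most $\theta$, and then choose $D_0$. ∎

*Proof of Theorem 1(a).* The background has at most $2L\le\varepsilon N$ broken bonds. Average (7) over $\pi$, with $u=0$ and $\theta=e^{\delta/2}W(A)/W(B)$. Since $\sigma_{B^*}$ is a vertical translate of $\sigma_B$,
$$(1-e^{-N})\,\pi(\sigma_A)\le\theta^N\pi(\sigma_B).$$
As $N\ge2/\varepsilon_0$, the prefactor exceeds $e^{-\delta N/2}$ when $\varepsilon_0$ is small. Exchanging $A$ and $B$ gives the opposite bound. ∎

#### 3. The infinite lattice

Two further points are needed: the arrays must not be too improbable, and the exterior of the box must be negligible.

**Lemma 3.** *For fixed $D$ and $\varepsilon$, and all large $m$, we have $\Phi(A)>-\infty$.*

*Proof.* Choose $\gamma>0$ such that $20\gamma\le\varepsilon\nu_m$ and $|\rho_m-\rho|\le\gamma$ for all large $m$. The event $G$ that the spatial density is within $\gamma$ of $\rho$ is translation invariant and has positive probability.

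Divide the plane into blocks of side $b$, a multiple of the periods. Call a block *regular* if, for every $j$, its top $j$ rows contain $\rho_m jb$ particles up to an error $3\gamma b^2$. For large $b$, the blocks of $\sigma_A$ are regular. Apply the ergodic theorem to a fixed large number of horizontal slices of a block. It shows that, for large $b$, a block is irregular with probability at most $\gamma/2$ given $G$. For $n$ a multiple of $b$, it follows that with probability at least $\mu(G)/2$, at most a fraction $\gamma$ of the blocks in $\Lambda_n$ are irregular.

For each regular block, construct a target from $\sigma_A$. Fill its $\lceil6\gamma b^2\rceil$ highest holes, or all of them if there are fewer. Then delete the lowest particles until the particle number equals that of the given block. The target is within distance $19\gamma b^2$ of $\sigma_A$, and is reachable by (F3).

The number of jumps needed per block is bounded in terms of $b$. With probability at least $e^{-O(n^2)}$, all these jumps occur in unit time and no other clock touching $\Lambda_n$ rings. The result is within $20\gamma n^2\le\varepsilon N$ of $\sigma_A$. Stationarity completes the proof. ∎

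**Lemma 4.** *Fix $t$, and let $P$ and $P^{\rm cl}$ denote the infinite and the closed dynamics. Uniformly in the initial configuration and in sets $E$ of configurations of $\Lambda_n$,*
$$P(\sigma_t\in E)\ge e^{-O(n)}P^{\rm cl}(\sigma_t\in E),\tag{11}$$
$$P(\sigma_t\in E)\le e^{o(n^2)}P^{\rm cl}\big(d(\sigma_t,E)\le o(n^2)\big)+e^{-a_nn^2},\qquad a_n\to\infty.\tag{12}$$

*Proof.* Call the clocks of the closed dynamics *inner*, and the $O(n)$ other clocks touching $\Lambda_n$ *marginal*. Requiring that no marginal clock rings gives (11).

For (12), run a shadow configuration in $\Lambda_n$ that applies only the accepted inner attempts of the true process. By (F2), the number of discrepancies between the two grows only at marginal rings, by at most 2 each time. Let $n_1$ count the marginal rings up to time $t$. Let $n_2$ count the inner rings within distance $R$ of a discrepancy. Put
$$y_1=n^2/\sqrt{\ln n},\qquad y_2=n^2/\sqrt{\ln\ln n}.$$
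The variable $n_1$ is Poisson with mean $O(n)$. Until the marginal count exceeds $y_1$, the second count has intensity $O(y_1)$. A Poisson variable of mean $\lambda$ exceeds $y>\lambda$ with probability at most $(e\lambda/y)^y$. So the event that $n_1>y_1$ or $n_2>y_2$ has probability at most $e^{-a_nn^2}$, with $a_n\to\infty$.

Now condition on all inner and marginal ring times. A *history* records which inner attempts are accepted and which marginal attempts produce a jump. It determines both trajectories in $\Lambda_n$. Its probability is at most the product, over inner rings, of the factors $c$ or $1-c$ evaluated on the true trajectory.

The same product evaluated on the shadow is the closed-dynamics probability of these inner decisions. At most $n_2$ factors differ, each by a ratio at most $1/\kappa$. At most $2^{n_1}$ histories share the same inner decisions. This proves (12), with prefactor $2^{y_1}\kappa^{-y_2}$ and distance $2y_1$. ∎

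*Proof of Theorem 1(b).* Put $\theta=e^\delta W(A)/W(B)$. Take $m$ so large that Lemma 3 applies and $2d_0/m\le\varepsilon$. Let $\varepsilon<u<u'<\varepsilon_0$.

Write $\mu(\mathcal B_A(u))$ as a probability at time $t$. Apply (12), then (7) with radius $u'$, then (11) at times $t+s$ and $t'$. By stationarity,
$$\phi_A(u)\le\max\{\ln\theta+\phi_{B^*}(u'),\ \phi_A(u')-1\}.$$
Let $u,u'\downarrow\varepsilon$. Since $\Phi(A)$ is finite, we obtain $\Phi(A)\le\ln\theta+\Phi(B^*)$. A fixed shift of the box changes distances by only $O(n)$, so translation invariance gives $\Phi(B^*)=\Phi(B)$. Exchanging $A$ and $B$ completes the proof. ∎

### B. Metropolis, Glauber and heat bath rates

Call two dynamics *separated* if their pair weights $W,W'$ are not proportional. Let $\mathcal O=\{r:|r_1|+|r_2|\ge2\}$ be the set of displacements of non-adjacent pairs.

**Corollary.** *Separated dynamics have the following properties.*

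*(i) They have no common steady state on $\mathbb Z^2$.*

*(ii) For every $\delta>0$ there are a finite window and $\gamma>0$ such that, on all large tori, the marginals of $\pi$ and $\pi'$ in that window differ by at least $\gamma$ in total variation whenever the mean fraction of broken bonds under $\pi$ is at least $\delta$.*

*(iii) Let $M,L\to\infty$, with $L$ and the particle number even and the density tending to $\rho\in(0,1)$. There is $a>0$ such that, on all large tori, some configurations $\sigma,\tilde\sigma$ satisfy*
$$\frac{\pi(\sigma)\,\pi'(\tilde\sigma)}{\pi(\tilde\sigma)\,\pi'(\sigma)}\ge e^{aML}.\tag{13}$$
*If $W/W'$ is nonconstant on $\mathcal O$, they can be chosen with equal Ising energy.*

*Proof.* Choose $A,B$ with $W(A)/W(B)>W'(A)/W'(B)$. For a common steady state, Theorem 1(b) would place the same number $\Phi(A)-\Phi(B)$ arbitrarily close to the logarithms of both ratios. This proves (i).

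If (ii) failed, the two stationary laws would have a common weak limit along growing tori. This limit would be translation invariant and stationary for both dynamics, and would have broken bonds. That contradicts (i).

For (iii), let $n_p$ be the particle number. Fill $\lfloor n_p/L\rfloor-\lfloor\alpha M\rfloor$ adjacent columns, where $0<\alpha<\min\{\rho,(1-\rho)/d_0^2\}$. The remaining particles form $N\sim\alpha ML/2$ pairs, whose cells fit in the empty columns. Apply Theorem 1(a) to both dynamics. If $A$ and $B$ are both non-adjacent pairs, then $\sigma_A$ and $\sigma_B$ have equal energy. ∎

It remains to decide when Ising dynamics are separated. The displacement $r$ takes horizontal and vertical steps at rates
$$h_n=2w(nK),\qquad v_n=w(nK-F)+w(nK+F),$$
with $v_n=1$ when $F=\infty$. Here $n=1$ for a step out of contact, $n=-1$ for a step into contact, and $n=0$ otherwise. By uniqueness, $W$ is even in each coordinate. Put
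$$X=W(2,0),\quad Y=W(0,2),\quad Z=W(1,1),\quad U_1=W(1,0),\quad U_2=W(0,1).$$
Stationarity at $(1,0)$ and $(0,1)$ defines two currents:
$$\begin{aligned}I_1&=2(h_{-1}X-h_1U_1)=4(v_1U_1-v_{-1}Z),\\ I_2&=4(h_{-1}Z-h_1U_2)=2(v_1U_2-v_{-1}Y).\end{aligned}\tag{14}$$
The equality $h_1/h_{-1}=v_1/v_{-1}$ is Tasaki's condition [5]. It makes the walk reversible and $W$ constant on $\mathcal O$.

**Lemma 5.** *Suppose $h_1/h_{-1}\ne v_1/v_{-1}$. Then $W$ is nonconstant on $\mathcal O$. If a second Ising dynamics has $W'=W$ on $\mathcal O$, then $v_0'/h_0'=v_0/h_0$.*

*Proof.* Suppose $W=1$ on $\mathcal O$. Stationarity at $(2,0)$ gives $h_1U_1=h_{-1}$. Then (14) gives $v_1U_1=v_{-1}$, contrary to the hypothesis.

At sites with $|r_1|+|r_2|\ge3$ we have $h_0\Delta_1W+v_0\Delta_2W=0$, where $\Delta_i$ is the second difference along $e_i$. The same holds with primed rates. If the two ratios differed, both second differences would vanish at all these sites.

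A positive affine function on $\mathbb Z$ is constant. So $W$ would be constant on each row with $|r_2|\ge3$ and each column with $|r_1|\ge3$. These lines intersect, so the constants would agree. Continuing inward along the rows would make $W$ constant on $\mathcal O$, which we have excluded. ∎

**Theorem 2.** *Consider two dynamics, each using the Metropolis or the Glauber rule, with parameters $K,K'\in\mathbb R$ and $F,F'\in[0,\infty]$. Suppose $K\ne0$ and $F>0$. Then they are separated unless they use the same rule and $(K,F)=(K',F')$.*

*Proof.* We first check the hypothesis of Lemma 5. We always have $h_1/h_{-1}=e^{-K}$, so it holds for $F=\infty$. For finite $F$, write $w(u)=e^{-u/2}\tilde w(u)$. For both rules, $\tilde w$ is even and strictly decreasing in $|u|$. Thus
$$e^{K/2}v_1-e^{-K/2}v_{-1}=2\sinh(F/2)\,[\tilde w(K-F)-\tilde w(K+F)]\ne0.$$

Suppose $W=W'$. Then $W'$ is nonconstant on $\mathcal O$, which excludes $K'=0$ and $F'=0$. Now
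$$\frac{v_0}{h_0}=\frac{1+e^{-F}}2<1\quad\text{(Metropolis)},\qquad \frac{v_0}{h_0}=1\quad\text{(Glauber)}.$$
By Lemma 5 the rules agree, and in the Metropolis case $F=F'$. In both cases, $h_0=h_0'$ and $v_0=v_0'$.

Subtracting the stationarity equations of the two walks at $(2,0)$ and at $(0,2)$ gives
$$(h_1-h_1')U_1=(h_{-1}-h_{-1}')X,\qquad (v_1-v_1')U_2=(v_{-1}-v_{-1}')Y.\tag{15}$$
Since $w$ is nonincreasing, $(h_1-h_1')(h_{-1}-h_{-1}')\le0$. Both differences must therefore vanish, and $K=K'$.

For the Glauber rule,
$$v_{\pm1}=1\mp\frac{\sinh K}{\cosh K+\cosh F}.$$
The two differences in the second equation of (15) are opposite, so they vanish too. Hence $F=F'$. ∎

The restriction on the parameters is necessary. At $F=0$ both rules preserve the Ising Gibbs measures, and at $K=0$ both preserve the Bernoulli measures for every field.

### C. Temperature and energy reweighting at infinite drive

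We now return to the setting simulated in Ref. [3], but allow arbitrary rate functions.

**Theorem 3.** *Let $F=F'=\infty$ and $K>0$, and let $w,w'$ be any rate functions. If $W$ and $W'$ are proportional on $\mathcal O$, then*
$$K=K',\qquad w(0)=w'(0),\qquad w(\pm K)=w'(\pm K).$$
*In particular, these equalities hold if the two dynamics share a steady state.*

*Proof.* Normalize so that $W=W'$ on $\mathcal O$. All $v_n$ equal 1, so Lemma 5 gives $h_0=h_0'=:h$.

Regard $\mathcal O$ as an electrical network [12], with horizontal conductances $h$ and vertical conductances 1. The invariant measure of a recurrent chain is a sum over excursions from any finite set. Reversing the excursions from $\{|r_1|+|r_2|\le2\}$ shows that $W$ is the bounded harmonic extension of its values on the eight sites with $|r_1|+|r_2|=2$.

Group these sites into three terminals, named after their potentials $X,Z,Y$. The network reduces to a triangle, with conductance $a$ between $X$ and $Z$, $b$ between $Z$ and $Y$, and $c$ between $X$ and $Y$. With $\xi=Z-X$ and $\zeta=Y-Z$, current conservation gives
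$$I_1=(a+c)\xi+c\zeta,\qquad I_2=c\xi+(b+c)\zeta.\tag{16}$$
Thus $I_1,I_2$ are the same for both dynamics. By (14), so are
$$U_1=Z+I_1/4,\qquad U_2=Y+I_2/2.\tag{17}$$
Equation (14) then gives
$$(h_1-h_1')U_1=(h_{-1}-h_{-1}')X,\qquad (h_1-h_1')U_2=(h_{-1}-h_{-1}')Z.$$
If $U_1/X\ne U_2/Z$, this forces $h_{\pm1}=h_{\pm1}'$. The theorem follows, since $e^{-K}=h_1/h_{-1}$.

Suppose instead that $U_1/X=U_2/Z=u$, and put $\lambda=h_{-1}-h_1u$. Then $I_1=2\lambda X$ and $I_2=4\lambda Z$, and (17) becomes
$$u-1=\frac\xi X+\frac\lambda2=\frac\zeta Z+2\lambda.\tag{18}$$
We determine the signs in turn.

- If $\lambda\le0$, then $u\ge e^K>1$. By (18), $\xi,\zeta>0$, so $I_1>0$, a contradiction. Hence $\lambda>0$.
- If $\xi\le0$, then $\zeta<0$ by (18), so $I_1\le0$. Hence $\xi>0$.
- If $\zeta\le0$, then $I_1-I_2=a\xi-b\zeta\ge0$, whereas $I_2=2I_1Z/X>I_1$. Hence $\zeta>0$.

By (18), $\xi>3\lambda X/2$. Since $2\lambda X=I_1\ge(a+c)\xi$, we obtain
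$$a+c<4/3.\tag{19}$$
Next, insert (16) into $I_2/Z=2I_1/X$ and use $Z>X$. This gives $(2a+c)\,\xi/X\le(b-c)\,\zeta/Z$. Since $0<\zeta/Z<\xi/X$, it follows that
$$b>2(a+c).\tag{20}$$

We show that (19) and (20) are incompatible. Put $\gamma=h+\sqrt{h^2+2h}$.

First, $b+c$ is the conductance from $Y$ to the other two terminals. Grounding every site off the column $r_1=0$ can only increase it. What remains is two half-lines with unit edges and a leak $2h$ at each site. The conductance $g$ of each solves $g=2h+g/(1+g)$, so $g=\gamma$. Therefore $b+c\le2\gamma$.

Second, $a+c$ is the conductance from $X$ to the other two terminals, and deleting edges can only decrease it. Keep the edge from $(2,0)$ to $(2,1)$, the ladder $\{1,2\}\times\{1,2,\dots\}$, and their three mirror images. The conductance of a ladder across its first rung solves $g=h+g/(1+2g)$, so $g=\gamma/2$. Therefore $a+c\ge4\gamma/(\gamma+2)$.

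By (19), $\gamma<1$. But then $2(a+c)>8\gamma/3>2\gamma\ge b$, contradicting (20). ∎

This bears on the histogram analysis of Ref. [3]. In equilibrium, the ratio of stationary probabilities at two temperatures depends only on the energy, which is the basis of histogram reweighting. At infinite drive with $J>0$, Theorem 3 and (13) rule this out for any two distinct temperatures and any rate functions. On the tori of the Corollary, the ratio varies by a factor exponential in the volume within a single energy level.

## IV. Conclusions

We have shown that every steady state of a two-dimensional exclusion dynamics of the type in Sec. II A determines its two-particle invariant measure. For the interacting driven Ising gas, this proves the rate dependence observed in Ref. [3] at all temperatures, densities and nonzero fields. It also gives the converse: among Metropolis and Glauber (or heat bath) dynamics, one steady state identifies the rule, $\beta J$ and $\beta\mathcal E$. An effective temperature can therefore relate the two rules only approximately. At infinite drive and attractive coupling, no choice of rate function can compensate for a change of temperature.

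The results have limits. They give neither the sign of the differences in two-point functions nor the ordering of the critical temperatures, and the window in part (ii) of the Corollary is not explicit. For a general rate function, pairs do not probe $w(\pm2K)$ or $w(\pm3K)$. Finally, we have not proved that the torus states retain a positive density of broken bonds as the volume grows, although simulations indicate that they do. Any limit that retains such a density is a steady state in our sense. The finite-volume statements, Theorem 1(a) and Eq. (13), do not depend on this.
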